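\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pgl}[1]{\mathbb{P}GL(#1)}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Cross-ratios and the invariants of subspace configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
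We prove a first fundamental theorem for constructions by spans and intersections: on any irreducible subvariety of a product of Grassmannians, a ratio of semi-invariants of the same weight is a rational function of the invariants of matrix cross-ratios constructed from the given subspaces. The reason is that a stable configuration, with one classical exception, generates a full projective geometry over a division algebra. We deduce that for every complex semisimple group the field of invariants of a multiple flag variety is finite over a field of cross-ratios. Finally, we characterize the invariant subvarieties of products of Grassmannians that have a dense orbit, and we show that here constructions inside the ambient space are not always enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Start with four general points of the complex projective plane, join known points by lines, and intersect known lines. By the classical work of M\"obius and von Staudt, this process produces the whole projective plane over $\mathbb{Q}$. The coordinates of any further point can then be read off as cross-ratios. Thus the invariants of points in the plane can be found algebraically, as ratios of polynomials in determinants, or synthetically, with a ruler. This paper compares the two methods for subspaces of arbitrary dimensions in arbitrary position.

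Let $V$ be an $n$-dimensional vector space over an algebraically closed field $k$, and let $Y=\prod_{i=1}^m Gr(d_i;n)$ parameterize configurations $(U_1,\dots,U_m)$ of subspaces of $V$. A subspace is \emph{derived} if it is obtained from $0$, $V$ and the $U_i$ by finitely many spans and intersections. A \emph{spread} in a vector space is a list $C_1,\dots,C_s$ of pairwise complementary subspaces, with $s\geq 3$. For $j\geq 3$, the subspace $C_j$ is the graph of an isomorphism $\phi_j:C_1\to C_2$. The \emph{cross-ratios} of the spread are the operators
$$T_j=\phi_3^{-1}\phi_j\in GL(C_1),\qquad 4\leq j\leq s.$$
Its \emph{invariants} are the coefficients of the characteristic polynomials of all products of the $T_j$. A \emph{derived spread} is a spread $C_1/A,\dots,C_s/A$ in a subquotient $B/A$ of $V$, where $A$, $B$ and the $C_j$ are derived.

For an irreducible subvariety $X\subset Y$, let $\cC(X)\subset k(X)$ be the field generated over $k$ by the invariants of the derived spreads of the generic member of $X$. We call it the \emph{cross-ratio field} of $X$.

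\begin{pro}\label{q:main}
Which invariant rational functions on $X$ belong to $\cC(X)$? In particular, does $\cC(X)$ detect the absence of a dense orbit?
\end{pro}

\begin{ex}
Let $X$ parameterize three flags $p_i\in l_i$ in $\PP^2$. The function
$$\frac{l_1(p_2)\,l_2(p_3)\,l_3(p_1)}{l_1(p_3)\,l_2(p_1)\,l_3(p_2)}$$
lies in $\cC(X)$. It is the negative of the cross-ratio of the four points $l_1\cap l_3$, $l_1\cap l_2$, $l_1\cap(p_2+p_3)$ and $p_1$.
\end{ex}

The second question comes from the work of Coskun, Hadian and Zakharov \cite{CHZ} on Koll\'ar's problem of deciding when $\pgl{n}$ has a dense orbit on $Y$. They predicted that a failure of density is always explained by a derived configuration that is \emph{trivially sparse}, meaning that its product of Grassmannians has larger dimension than its projective group. A spread with $s\geq4$ members is of this kind. They also posed the density problem for subvarieties defined by linear relations \cite[\S8]{CHZ}. Popov \cite{Po1,Po2} raised the same problem for products of flag varieties of any semisimple group, and special families are treated in \cite{Dev,CEY,CG}.

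For $X=Y$ the theory of quivers applies. Density is decided by the canonical decomposition \cite{Ka,DW}, and Schofield \cite{Sc} describes the quotient birationally by tuples of matrices (see also \cite{HH,Za}). These methods use the generality of the subspaces, so they do not apply to special configurations. On the synthetic side, Sturmfels and Whiteley \cite{SW} showed that an integral multihomogeneous bracket polynomial of \emph{points}, in rank at least three, factors into joins and meets after multiplication by brackets. Gelfand and Ponomarev \cite{GP} found quadruples that generate all subspaces of $\mathbb{Q}^n$, for every $n\geq 3$.

Our main theorem has no hypothesis on the dimensions, on the position of the subspaces, or on the characteristic. A \emph{semi-invariant of weight} $\theta=(\theta_1,\dots,\theta_m)$ is an $SL(V)$-invariant section of $\mathcal{O}_Y(\theta_1,\dots,\theta_m)$.

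\begin{thm}\label{t:fft}
Let $X\subset Y$ be any irreducible subvariety. Let $f$ and $g$ be semi-invariants of the same weight, with $g|_X\neq0$. Then $f/g\in\cC(X)$.
\end{thm}

The theorem rests on a description of the lattice of derived subspaces of a configuration that is stable in the sense of geometric invariant theory. A \emph{lattice polynomial} is a formal expression in spans and intersections.

\begin{thm}\label{t:stable}
Let $x=(U_1,\dots,U_m)$ be stable for some weight, with $n\geq2$. Assume that the distinct $U_i$ other than $0$ and $V$ do not form a spread in $V$.
\begin{enumerate}
\item The derived subspaces of $x$ form a lattice isomorphic to the lattice of all subspaces of $D^r$. Here $r\geq3$, and $D$ is a division algebra of degree $n/r$ whose center is a finitely generated subfield of $k$.
\item Let $x'$ be a second stable configuration such that $\dim p(x')=\dim p(x)$ for every lattice polynomial $p$. Then a semilinear automorphism of $V$ carries $x$ to $x'$.
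\end{enumerate}
\end{thm}

Since Theorem \ref{t:fft} holds on subvarieties, it applies to other groups. Let $G$ be a connected complex semisimple group, let $X=\prod_i G/P_i$ be a product of flag varieties, and let $V$ be a representation of $G$ with finite kernel. A point $(g_iP_i)$ determines the subspaces $g_iS$, where $S\subset V$ is $P_i$-stable. Let $\cC(X,V)$ be the field generated by the invariants of the spreads derived from these subspaces. For instance, for $Sp(V)$ one starts from the members of the isotropic flags and their orthogonal complements.

\begin{thm}\label{t:G}
The field $\CC(X)^G$ is a finite extension of $\cC(X,V)$. Hence the codimension of a general orbit is the transcendence degree of $\cC(X,V)$. In particular, $G$ has no dense orbit on $X$ if and only if some derived spread has a nonconstant invariant.
\end{thm}

So the prediction of \cite{CHZ} is correct in every Lie type, and cross-ratios account for all the moduli. For arbitrary subvarieties the answer is different.

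\begin{thm}\label{t:all}
Let $X\subset Y$ be an irreducible, closed, $\pgl{n}$-invariant subvariety.
\begin{enumerate}
\item $X$ has no dense orbit if and only if, for some $N$, a spread with four members and a nonconstant invariant can be derived in $k^N\otimes V$ from the subspaces $k^N\otimes U_i$ and $S\otimes V$, $S\subset k^N$.
\item One cannot always take $N=1$. If $\operatorname{char}k\neq2$, some component $X$ of a locus defined by linear relations in $Gr(3;6)^9$ has no dense orbit, although $\cC(X)=k$.
\end{enumerate}
\end{thm}

These results describe the obstructions to density. They do not give an explicit list of the cases with a dense orbit, and we do not bound the number of operations that are needed.

\smallskip

\noindent{\bf Organization of the paper:} In \S\ref{sec-setup}, we show that stability forces a lattice of subspaces to be complemented. In \S\ref{sec-coord}, we introduce coordinates and prove Theorem \ref{t:stable}. Theorem \ref{t:fft} is proved in \S\ref{sec-red}, where we also apply it to quivers. In \S\ref{sec-G}, we prove Theorem \ref{t:G}. The two parts of Theorem \ref{t:all} are proved in \S\ref{sec-all} and \S\ref{sec-further}.

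\section{Setup and the main lemma}\label{sec-setup}

In this section, $V$ is a nonzero finite-dimensional vector space over an arbitrary field.

A \emph{lattice in $V$} is a set $L$ of subspaces that contains $0$ and $V$ and is closed under spans and intersections. It is modular and has finite length. Its minimal nonzero elements are its \emph{atoms}. We write $[A,B]$ for the set of elements of $L$ between $A$ and $B$. This is a lattice in $B/A$. We say that $L$ is \emph{complemented} if each of its elements has a complement in $L$, and \emph{projective} if, in addition, the span of any two distinct atoms contains a third.

We use the following facts on modular lattices of finite length \cite[Chapters I and IV]{Bi}. Such a lattice is complemented if and only if its top element is a span of atoms, if and only if its bottom element is an intersection of maximal proper elements. Intervals in a complemented lattice are complemented. A complemented lattice is a direct product of projective ones.

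Given subspaces $U_1,\dots,U_m$ and integers $\theta_i\geq0$, set
$$\tau=\frac{\sum_i\theta_i\dim U_i}{\dim V},\qquad \mu(S)=\sum_i\theta_i\dim(S\cap U_i)-\tau\dim S .$$
Thus $\mu(0)=\mu(V)=0$. Over $k$, the configuration is \emph{stable} if $\mu(S)<0$ for every subspace $S\neq0,V$. After scaling and perturbing $\theta$, one may then assume that all $\theta_i$ are positive, and this is the usual notion of stability \cite[Chapter 4, \S4]{MFK}.

\begin{lemma}\label{l:main}
Let $L$ be a lattice in $V$ containing $U_1,\dots,U_m$. If $\mu(S)<0$ for every $S\in L$ other than $0$ and $V$, then $L$ is projective.
\end{lemma}

The filtration of least norm in the proof is the weight filtration of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}, and the idea of minimizing a norm goes back to Kempf \cite{Ke}. A closely related statement is the theorem of Ramos-Cuevas \cite[Theorem 4.2]{RC} that a convex subcomplex of a spherical building of type $A$ is a subbuilding or has circumradius at most $\pi/2$. We give a direct argument.

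\begin{proof}
For $S\in L$, let $\rad S$ be the intersection of the maximal proper elements of $[0,S]$, with $\rad 0=0$. Then $[R,S]$ is complemented if and only if $R\supset\rad S$. We claim that
\begin{equation}\label{e:rad}
\rad(S+S')=\rad S+\rad S'.
\end{equation}
If $S'\subset S$, then $[S'\cap\rad S,S']\cong[\rad S,S'+\rad S]$ is complemented, so $\rad S'\subset\rad S$. This gives one inclusion. For the other, put $R=\rad S+\rad S'$. The interval $[R,R+S]\cong[R\cap S,S]$ is complemented, and so is $[R,R+S']$. Hence $S+S'$ is a span of atoms of $[R,S+S']$, and this interval is complemented.

A maximal chain $0=S_0\subset\dots\subset S_r=V$ in $L$ and real numbers $t_1\geq\dots\geq t_r$ define a decreasing filtration $F=(F^t)_{t\in\RR}$, where $F^t$ is the span of the $S_j$ with $t_j\geq t$. Put
$$\|F\|^2=\sum_j t_j^2\dim\frac{S_j}{S_{j-1}},\qquad \deg_F U=\sum_j t_j\dim\frac{U\cap S_j}{U\cap S_{j-1}}.$$
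Call $F$ \emph{admissible} if $\rad F^t\subset F^{t+1}$ for all $t$. The chain $V\supset\rad V\supset\rad^2V\supset\cdots$, with weights $0,1,2,\dots$, shows that admissible filtrations exist.

For a fixed maximal chain, let $\rho(j)$ be the least index with $\rad S_j\subset S_{\rho(j)}$. Admissibility means that $t_{\rho(j)}\geq t_j+1$ whenever $\rho(j)>0$. These conditions define a closed polyhedron. As the chain varies, there are only finitely many possibilities for $\rho$ and for the numbers $\dim S_j$. Therefore some admissible filtration $F$ has least norm.

Shifting all the $t_j$ by a constant preserves admissibility, so $\deg_FV=0$. For $U\in L$ and $\epsilon>0$, define
$$F_\epsilon^t=F^t+(F^{t-\epsilon}\cap U).$$
By \eqref{e:rad}, we have $\rad F^t_\epsilon\subset F^{t+1}+(F^{t+1-\epsilon}\cap U)$, so $F_\epsilon$ is admissible. In a basis of $V$ adapted to both $F$ and $U$, passing to $F_\epsilon$ raises the weights of the basis vectors of $U$ by $\epsilon$ and keeps the other weights. Hence
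$$\|F_\epsilon\|^2=\|F\|^2+2\epsilon\deg_FU+\epsilon^2\dim U.$$
It follows that $\deg_FU\geq0$ for every $U\in L$. Summation by parts now gives
$$0\leq\sum_i\theta_i\deg_FU_i-\tau\deg_FV=\sum_{j=1}^{r-1}(t_j-t_{j+1})\,\mu(S_j).$$
Each $\mu(S_j)$ on the right is negative. So the $t_j$ are all equal, and they vanish because $\deg_FV=0$. Thus $\rad V=\rad F^0\subset F^1=0$, and $L$ is complemented.

If $L$ were a nontrivial direct product, there would be nonzero $S,S'\in L$ with $U=(U\cap S)\oplus(U\cap S')$ for all $U\in L$. Then $\mu(S)+\mu(S')=\mu(V)=0$, a contradiction.
\end{proof}

\section{Coordinates on a projective lattice}\label{sec-coord}

In this section, we write the members of a projective lattice in terms of the cross-ratios of a single spread. The computation is that of von Staudt and von Neumann \cite{vN}. We need it in a form that keeps track of the ambient vector space.

Let $L$ be a projective lattice of length $r$ in $V$, over any field. Choose atoms with $V=E_1\oplus\dots\oplus E_r$. A third atom in $E_1+E_j$ is the graph of an isomorphism $E_1\to E_j$. We may therefore identify $V$ with $W^r$, where $W=E_1$, so that $E_i=We_i$ and $\Gamma_{1j}(1)\in L$ for all $j>1$. Here
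$$\Gamma_{ij}(T)=\{we_i-(Tw)e_j: w\in W\},\qquad T\in\End(W).$$
An $r\times a$ matrix with entries in $\End(W)$ defines a map $W^a\to V$.

\begin{prop}\label{p:coord}
If $r\geq3$, then $D=\{T:\Gamma_{12}(T)\in L\}$ is a division subring of $\End(W)$. The members of $L$ are the images of the matrices with entries in $D$. This identifies $L$ with the lattice of right subspaces of $D^r$.
\end{prop}

\begin{proof}
For distinct $i,j,l$, we have
$$(\Gamma_{ij}(T)+\Gamma_{jl}(T'))\cap(E_i+E_l)=\Gamma_{il}(T'T).$$
Since $\Gamma_{ij}(1)=\Gamma_{ji}(1)$, all the $\Gamma_{ij}(1)$ lie in $L$. The same identity then shows that $\{T:\Gamma_{ij}(T)\in L\}$ equals $D$ for all $i\neq j$, and that $D$ is closed under multiplication. For $T,T'\in D$, the subspace
\begin{align*}
\Delta(T,T')&=(\Gamma_{12}(T)+E_3)\cap(\Gamma_{13}(T')+E_2)\\
&=\{we_1-(Tw)e_2-(T'w)e_3:w\in W\}
\end{align*}
is in $L$, and
\begin{align*}
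(\Delta(T,T')+\Gamma_{23}(1))\cap(E_1+E_2)&=\Gamma_{12}(T+T'),\\
(\Delta(1,1)+E_1)\cap(E_2+E_3)&=\Gamma_{23}(-1).
\end{align*}
So $D$ is a ring. If $T\in D$ is nonzero, then $(\ker T)e_1=\Gamma_{12}(T)\cap E_1$ is a member of $L$ properly contained in an atom. Hence $T$ is invertible, and $\Gamma_{21}(T^{-1})=\Gamma_{12}(T)$ shows that $T^{-1}\in D$.

An atom $P$ is a complement to $\sum_{l\neq i}E_l$ for some $i$. It is thus the image of a column $(T_1,\dots,T_r)$ with $T_i=1$. Put $H_j=\sum_{l\neq i,j}E_l$. For the image $P$ of any such column,
$$(P+H_j)\cap(E_i+E_j)=\Gamma_{ij}(-T_j),\qquad P=\bigcap_{j\neq i}\bigl(\Gamma_{ij}(-T_j)+H_j\bigr).$$
So $P\in L$ if and only if all $T_j\in D$. Since every member of $L$ is a span of atoms, $L$ consists of the images of matrices over $D$. By column reduction, an $a$-dimensional right subspace of $D^r$ is spanned by the columns of an $r\times a$ matrix with an identity submatrix. Its image has dimension $a\dim W$. The correspondence preserves spans and scales dimensions, so it is a lattice isomorphism.
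\end{proof}

\begin{cor}\label{c:normal}
Let $U_1,\dots,U_m$ belong to a projective lattice $L$ of any length $r$. Then each $U_i$ is the image of an injective block matrix whose blocks are of the form $0$, $\pm1$ or $\pm T_j$. The operators $T_j$, if any occur, are the cross-ratios of one spread in $E_1+E_2$ whose members lie in $L$.
\end{cor}

\begin{proof}
If $r=1$, each $U_i$ is $0$ or $V$. If $r=2$, the other members of $L$ are $E_1$, $E_2$ and atoms $\Gamma_{12}(T)$. Let $T_4,\dots,T_s$ be the distinct operators $T\neq1$ that occur among the $U_i$. If $r\geq3$, write the $U_i$ as images of column-reduced matrices over $D$, and let $T_4,\dots,T_s$ be the distinct entries other than $0$ and $1$. In both cases
$$E_1,\ E_2,\ \Gamma_{12}(1),\ \Gamma_{12}(T_4),\ \dots,\ \Gamma_{12}(T_s)$$
are distinct atoms of an interval of length two. They form a spread with cross-ratios $T_4,\dots,T_s$.
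\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
By Lemma \ref{l:main}, the lattice $L$ of derived subspaces is projective. If its length $r$ were $1$, then $\mu$ would vanish identically. If $r=2$, its atoms would be the $U_i$ other than $0$ and $V$, and they would form a spread. So $r\geq3$, and Proposition \ref{p:coord} applies. Put $e=\dim W=n/r$.

If a $k$-subspace $W'\subset W$ is stable under $D$, then $S=(W')^r$ satisfies $\dim(S\cap U_i)=d_i\dim W'/e$, so $\mu(S)=0$. By stability, $D$ acts irreducibly on $W$. By Burnside's theorem, $D$ spans $\End_k(W)$. Its center is therefore $Z=D\cap k$. As $D\otimes_Zk$ is simple, the surjection $D\otimes_Zk\to\End_k(W)$ is an isomorphism. Thus $D$ has degree $e$.

The finitely many entries of the matrices of the $U_i$ generate $D$ as a division ring, because the images of matrices over any division subring form a sublattice. Choose a $Z$-basis of $D$ containing $1$. Let $Z_0$ be the field generated by its structure constants and by the coordinates of these entries. The $Z_0$-span of the basis is a finite-dimensional domain, hence a division ring. So it equals $D$, and $Z=Z_0$. This proves (1).

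In (2), the equality $p(x)=q(x)$ is detected by the dimensions of $p$, $q$ and $p\cap q$. Hence $p(x)\mapsto p(x')$ is an isomorphism between the lattices of derived subspaces. Use corresponding atoms to define coordinates on the two sides. The identities in the proof of Proposition \ref{p:coord} give a ring isomorphism $D\to D'$ that carries matrices for the $U_i$ to matrices for the $U_i'$. Its restriction $Z\to Z'$ extends to an automorphism $\sigma$ of $k$, since $Z$ is finitely generated. We obtain a $\sigma$-semilinear isomorphism
$$\End_k(W)=D\otimes_Zk\longrightarrow D'\otimes_{Z'}k=\End_k(W').$$
By the Skolem--Noether theorem, it is induced by a $\sigma$-semilinear bijection $W\to W'$. The $r$-fold direct sum of this bijection carries $x$ to $x'$.
\end{proof}

\section{Reduction to matrix invariants}\label{sec-red}

In this section, we prove Theorem \ref{t:fft} by cutting the generic member of $X$ into pieces that satisfy Lemma \ref{l:main}.

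Represent $U_i$ by an $n\times d_i$ matrix $M_i$ whose columns are a basis. A semi-invariant of weight $\theta$ is then a polynomial in the entries of the $M_i$ such that
\begin{equation}\label{e:semi}
f(\gamma M_1\gamma_1,\dots,\gamma M_m\gamma_m)=(\det\gamma)^\tau\prod_i(\det\gamma_i)^{\theta_i}\,f(M_1,\dots,M_m)
\end{equation}
for $\gamma\in GL(n)$ and $\gamma_i\in GL(d_i)$. This identity persists over every extension of $k$.

\begin{lemma}\label{l:graded}
Consider a configuration over an extension of $k$, and a semi-invariant $f$ of weight $\theta$.
\begin{enumerate}
\item If $f(M_1,\dots,M_m)\neq0$, then $\mu(S)\leq0$ for every subspace $S$.
\item Let $0=A_0\subset\dots\subset A_h=V$ satisfy $\mu(A_j)=0$ for all $j$. Choose bases of $V$ and of the $U_i$ adapted to this chain, so that the $M_i$ are block upper triangular. Then the value of $f$ does not change when the off-diagonal blocks are replaced by zero.
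\end{enumerate}
\end{lemma}

\begin{proof}
In bases adapted to a subspace $S$, put
$$M_i(t)=\begin{pmatrix}M_i'&tM_i''\\0&M_i'''\end{pmatrix},\qquad M_i(1)=M_i.$$
By \eqref{e:semi}, $f(M_1(t),\dots,M_m(t))=t^{-\mu(S)}f(M_1,\dots,M_m)$. The left side is a polynomial in $t$, which proves (1). If $\mu(S)=0$, it is constant. Setting $t=0$ for $S=A_1,\dots,A_{h-1}$ in turn proves (2).
\end{proof}

We use the theorem of Procesi \cite{Pr} and Donkin \cite{Do}: over an algebraically closed field, the polynomial invariants of several square matrices under simultaneous conjugation are generated by the coefficients of the characteristic polynomials of their products.

\begin{proof}[Proof of Theorem \ref{t:fft}]
Let $K=k(X)$. Let $(U_1,\dots,U_m)$ be the generic member of $X$, a configuration in $V_K=V\otimes_kK$, and let $L$ be its lattice of derived subspaces. Since $g$ does not vanish on this configuration, $\mu\leq0$ on $L$. Choose a maximal chain
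$$0=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_h=V_K$$
among the members of $L$ on which $\mu$ vanishes.

Put $V_j=A_j/A_{j-1}$, and let $U_{ij}$ be the image of $U_i\cap A_j$ in $V_j$. It belongs to the lattice $L_j=[A_{j-1},A_j]$. For $S\in L_j$, we have
$$\dim\bigl((S/A_{j-1})\cap U_{ij}\bigr)=\dim(S\cap U_i)-\dim(A_{j-1}\cap U_i).$$
It follows that the configuration $(U_{1j},\dots,U_{mj})$ has the same constant $\tau$, and that its function $\mu$ takes the value $\mu(S)$ on $S/A_{j-1}$. By the maximality of the chain, this value is negative unless $S$ is $A_{j-1}$ or $A_j$. By Lemma \ref{l:main}, $L_j$ is projective.

Apply Corollary \ref{c:normal} to each $L_j$. It identifies $V_j$ with $W_j^{r_j}$ and writes $U_{ij}$ as the image of a block matrix $M_{ij}(\mathbf{T}_j)$. Here $\mathbf{T}_j$ is the list, possibly empty, of cross-ratios of a derived spread, and each block is $0$, $\pm1$, or a member of $\mathbf{T}_j$ up to sign. Choose a basis of $W_j$, of size $e_j$. Replace the members of $\mathbf{T}_j$ by $e_j\times e_j$ matrices of indeterminates $\mathbf{Z}_j$, and define a polynomial over $k$ by
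$$\tilde f(\mathbf{Z}_1,\dots,\mathbf{Z}_h)=f\Bigl(\bigoplus_jM_{1j}(\mathbf{Z}_j),\ \dots,\ \bigoplus_jM_{mj}(\mathbf{Z}_j)\Bigr).$$
Define $\tilde g$ in the same way. A change of bases multiplies $f$ and $g$ by the same nonzero factor. So Lemma \ref{l:graded} gives $\tilde g(\mathbf{T}_1,\dots,\mathbf{T}_h)\neq0$ and
\begin{equation}\label{e:ratio}
\frac fg=\frac{\tilde f(\mathbf{T}_1,\dots,\mathbf{T}_h)}{\tilde g(\mathbf{T}_1,\dots,\mathbf{T}_h)}\quad\text{in }K.
\end{equation}

Conjugating $\mathbf{Z}_j$ by $\gamma\in GL(e_j)$ multiplies $M_{ij}(\mathbf{Z}_j)$ by $\operatorname{diag}(\gamma,\dots,\gamma)$ on the left and by $\operatorname{diag}(\gamma^{-1},\dots,\gamma^{-1})$ on the right. By \eqref{e:semi}, it multiplies $\tilde f$ and $\tilde g$ by one fixed power of $\det\gamma$. Scalar matrices act trivially by conjugation and $\tilde g\neq0$, so the exponent is zero. Thus $\tilde f$ and $\tilde g$ are invariant under $\prod_jGL(e_j)$. By the theorem of Procesi and Donkin, applied to each factor, the numerator and the denominator on the right of \eqref{e:ratio} are polynomials in the invariants of our spreads.
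\end{proof}

\begin{cor}\label{c:fields}
The field $k(Y)^{\pgl{n}}$ equals $\cC(Y)$. If $X\subset Y$ is an irreducible invariant subvariety that contains a stable configuration, then $k(X)^{\pgl{n}}$ is purely inseparable over $\cC(X)$.
\end{cor}

\begin{proof}
Write an invariant function on $Y$ as a quotient of coprime polynomials in the $M_i$. By unique factorization, both are semi-invariants of the same weight. This gives the first claim. For the second, the stable locus has a geometric quotient \cite[Theorem 1.10]{MFK}, so finitely many ratios of semi-invariants separate the orbits in a dense open subset of $X$. The field of invariants is purely inseparable over any subfield that separates general orbits \cite{Ro}.
\end{proof}

The theorem also applies to King's moduli spaces \cite{Ki} of representations of quivers with relations. Let $Q$ be a quiver without loops. To a representation $(V_v,\phi_a)$ associate the configuration in $\bigoplus_vV_v$ formed by the summands $V_v$ and the graphs of the maps $\phi_a:V_{t(a)}\to V_{h(a)}$.

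\begin{cor}\label{c:quiver}
Let $X$ be an irreducible subvariety of a representation space of $Q$. Let $f$ and $g$ be polynomial semi-invariants of $\prod_vGL(V_v)$ with the same character, with $g|_X\neq0$. Then $f/g$ lies in the cross-ratio field of the associated family of configurations.
\end{cor}

\begin{proof}
Represent an arbitrary configuration with the same dimensions by matrices $M_v$ and $N_a$. Let $M$ be the square matrix with column blocks $M_v$, and let $N_{a,v}$ be the row blocks of $M^{-1}N_a$. The formula $\phi_a=N_{a,h(a)}N_{a,t(a)}^{-1}$ extends the $\phi_a$ to rational functions of these matrices. Let $\delta_a$ be the determinant of $M$ with the block $M_{t(a)}$ replaced by $N_a$, and put $\delta=\det M\prod_a\delta_a$. For large $p$, the functions $\delta^pf(\phi)$ and $\delta^pg(\phi)$ are polynomials that satisfy \eqref{e:semi} with the same weight. Since $\delta$ does not vanish on $X$, Theorem \ref{t:fft} applies.
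\end{proof}

\section{Multiple flag varieties of semisimple groups}\label{sec-G}

In this section $k=\CC$. To prove Theorem \ref{t:G}, we realize each linearization by subspaces of $V$ in a way that preserves semistability.

We use the Kempf--Ness theorem \cite{KN} in the following form. Fix a Hermitian form on $V$, and let $G'\subset SL(V)$ be a closed subgroup stable under taking adjoints. For $y\in Y$, let $H(y)$ be the sum of the orthogonal projections onto the members of $y$. Then $y$ is $G'$-semistable for $\mathcal{O}_Y(1,\dots,1)$ if and only if $\overline{G'y}$ contains a point $y_0$ with $\tr(H(y_0)\zeta)=0$ for all $\zeta\in\operatorname{Lie}G'$.

\begin{proof}[Proof of Theorem \ref{t:G}]
We may assume that $G$ is simply connected. The elements of $\cC(X,V)$ are invariant and $\CC(X)^G$ is finitely generated. So it is enough to show that each nonconstant $\varphi\in\CC(X)^G$ is algebraic over $\cC(X,V)$.

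The divisors of zeros and of poles of $\varphi$ are invariant, and $G$ has no nontrivial characters. Hence $\varphi$ is a ratio of invariant sections of a line bundle $\cL=\boxtimes_i\cL_{\lambda_i}$, where the $P_i$ are taken to be standard and the $\lambda_i$ are dominant. Enlarging $P_i$ only reduces the supply of $P_i$-stable subspaces. We may thus assume that $\cL$ is ample.

Let $\nu$ run over the weights of $V$, with multiplicity. The form
$$\beta(\xi,\zeta)=\sum_\nu\langle\nu,\xi\rangle\langle\nu,\zeta\rangle$$
on cocharacters is rational, positive definite and invariant under the Weyl group. After replacing $\cL$ by a power, we can write $\lambda_i=\beta(\xi_i,\cdot)$ for a dominant cocharacter $\xi_i$ whose parabolic subgroup is $P_i$. Let $a_i$ and $b_i$ be the least and the greatest weight of $\xi_i$ on $V$. For each integer $t$ with $a_i<t\leq b_i$, let $S_{it}$ be the sum of the weight spaces of $\xi_i$ of weight at least $t$. The stabilizer in $G$ of the filtration $(S_{it})_t$ is $P_i$. We obtain a closed embedding
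$$\pi:X\longrightarrow Y=\prod_{i,t}Gr(\dim S_{it};V),\qquad (g_iP_i)\longmapsto(g_iS_{it}).$$
Since $\sum_\nu\nu=0$, the character of $\bigotimes_t\det S_{it}$ is
$$\sum_\nu(\langle\nu,\xi_i\rangle-a_i)\,\nu=\beta(\xi_i,\cdot)=\lambda_i.$$
Therefore $\pi^*\mathcal{O}_Y(1,\dots,1)=\cL$.

We claim that $\pi$ maps $G$-semistable points to $SL(V)$-semistable points. Choose a maximal compact subgroup $G_c$ compatible with the maximal torus, and a $G_c$-invariant Hermitian form on $V$. Let $x$ be $G$-semistable. Choose $x_0\in\overline{Gx}$ such that $H(\pi(x_0))$ is orthogonal to $\operatorname{Lie}G$ under the trace form, and write $x_0=(u_iP_i)$ with $u_i\in G_c$. The orthogonal projections onto the $S_{it}$, for fixed $i$, add up to the operator $\xi_i-a_i$. Hence
$$H(\pi(x_0))=H_0-\sum_ia_i,\qquad H_0=\sum_iu_i\xi_iu_i^{-1}\in\operatorname{Lie}G.$$
Pairing with the traceless operator $H_0$ gives $\tr(H_0^2)=0$. As $H_0$ is Hermitian, it is zero. So $H(\pi(x_0))$ is scalar, and the claim follows.

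Let $R=\bigoplus_{p\geq0}H^0(X,\cL^p)^G$, and let $R'\subset R$ be the subring of restrictions of $SL(V)$-invariant sections on $Y$. By the claim, the elements of $R'$ of positive degree have no common zero on $\Proj R$. Hence $R$ is a finite $R'$-module. So $\varphi$, which is a rational function on $\Proj R$, is algebraic over the function field of $\Proj R'$. By Theorem \ref{t:fft}, that field is contained in $\cC(\pi(X))\subset\cC(X,V)$.

The remaining assertions follow from Rosenlicht's theorem \cite{Ro} that the codimension of a general orbit is the transcendence degree of the field of invariants.
\end{proof}

\section{Arbitrary invariant subvarieties}\label{sec-all}

An invariant function on a subvariety of $Y$ need not be a ratio of semi-invariants. In this section, we show that cross-ratios still decide density once several copies of $V$ are allowed. The category in the proof is the category of definable sorts from the model theory of modules \cite{Pre}.

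We need a theorem of Gabber \cite[2.14--2.17]{De}. Suppose that a $k$-linear abelian category has objects of finite length and finite-dimensional spaces of morphisms, and that every object is a subquotient of a power of one fixed object. Then it is equivalent to the category of finite-dimensional right modules over a finite-dimensional $k$-algebra.

\begin{proof}[Proof of Theorem \ref{t:all}(1)]
The invariants of the spreads in the statement are invariant functions on $X$. So they are constant if there is a dense orbit. Conversely, assume that they are all constant.

Let $K=k(X)$, and let $(U_1,\dots,U_m)$ be the generic member of $X$. Let $L^{(N)}$ be the lattice in $V_K^N=k^N\otimes V_K$ generated by the $U_i^N$ and the subspaces $S\otimes V_K$ with $S\subset k^N$. It is stable under $GL(N,k)$. Inclusion of the first $N$ summands gives $L^{(N)}\subset L^{(N')}$ for $N'\geq N$. Call a subspace of $V_K^N$ \emph{definable} if it lies in some $L^{(N')}$. Definable subspaces are closed under spans, intersections and direct sums. They are also closed under coordinate projections, since the projection of $B\subset V_K^N\oplus V_K^{N'}$ to the first summand is $(B+V_K^{N'})\cap V_K^N$. Hence they are closed under images and preimages by matrices over $k$.

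Let $\cA$ be the category whose objects are the quotients $B/A$ of definable subspaces. A morphism $B/A\to B'/A'$ is a $K$-linear map whose graph has a definable preimage in $B\oplus B'$. By the closure properties above, composites and $k$-linear combinations of morphisms are morphisms, kernels and cokernels are objects, and the inverse of a bijective morphism is a morphism. So $\cA$ is a $k$-linear abelian category. The forgetful functor $\omega$ to finite-dimensional $K$-vector spaces is exact and faithful. In particular, objects have finite length.

Let $E$ be a simple object and let $T\neq0,1$ be an endomorphism of $E$. Then $T$ and $T-1$ are invertible. So $E\oplus0$, $0\oplus E$ and the graphs of $1$ and $T$ form a spread in $E\oplus E$ with cross-ratio $T$. By assumption, the characteristic polynomial of $T$ has coefficients in $k$. If $c\in k$ is a root, then $T-c$ is not invertible, so $T=c$. Thus $\End(E)=k$. By induction on the length, all spaces of morphisms in $\cA$ are finite-dimensional over $k$.

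By Gabber's theorem, $\cA$ is the category of finite-dimensional right modules over a finite-dimensional $k$-algebra $\Lambda$. Since $\omega$ is exact and $k$-linear, $\omega\cong-\otimes_\Lambda P$, where $P=\omega(\Lambda)$ is a finite-dimensional left module over $\Lambda_K=\Lambda\otimes_kK$. For every simple $\Lambda$-module $E$, exactness gives
$$\Tor_1^{\Lambda_K}(E\otimes_kK,P)=\Tor_1^\Lambda(E,P)=0.$$
As $k$ is algebraically closed, the simple modules and the finite-dimensional projective modules over $\Lambda_K$ all come from $\Lambda$. Therefore $P$ is projective, and $P\cong P_0\otimes_kK$ for a projective $\Lambda$-module $P_0$.

Apply $-\otimes_\Lambda P_0$ to the inclusions $U_i\subset V_K$ in $\cA$. The result is a configuration $x_0$ over $k$ that becomes isomorphic over $K$ to the generic member of $X$. So the generic point of $X$ lies in the orbit of $x_0$. Since $X$ is invariant, this orbit is contained in $X$ and is dense.
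\end{proof}

\section{Further examples and questions}\label{sec-further}

We finish with a family whose moduli cannot be seen by cross-ratios inside $V$. It proves Theorem \ref{t:all}(2). Allowing projections, as suggested in \cite[\S8]{CHZ}, changes nothing. Subquotients are already permitted, and the image of $S$ under projection from $C$ to a complement $C'$ is $(S+C)\cap C'$.

\begin{ex}\label{ex:hidden}
Let $\operatorname{char}k\neq2$ and $n=6$. Consider three-dimensional subspaces $E,U_1,\dots,U_8$ such that $\dim(E+U_i)\leq4$ for all $i$, and
$$\dim(E+U_a+U_b+U_c)\leq5,\qquad\dim(E\cap U_a\cap U_b\cap U_c)\geq1$$
for each of the triples
$$abc=125,\ 345,\ 136,\ 246,\ 237,\ 147,\ 128,\ 678.$$
If $U_i\neq E$, it determines a point $p_i=(E+U_i)/E$ of $\PP(V/E)$ and a line $H_i=E\cap U_i$ of $\PP(E)$. Let $X^\circ$ be the open subset where all $U_i\neq E$, and where both $p_1,\dots,p_4$ and $H_1,\dots,H_4$ are in general position. Let $X$ be its closure.

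The relations make the listed triples of points collinear and the listed triples of lines concurrent. So, in suitable bases, both $p_i$ and $H_i$ have the coordinate vector $a_i$, where $a_1,\dots,a_8$ are the columns of
$$\begin{pmatrix}1&0&0&1&1&1&0&1\\0&1&0&1&1&0&1&-1\\0&0&1&1&0&1&1&0\end{pmatrix}.$$
No two columns are proportional. Every point of $X^\circ$ is therefore equivalent to a configuration $x(c)$, with $c\in k^8$, given by
$$V=k^3\oplus k^3,\qquad E=k^3\oplus0,\qquad U_i(c)=\{(v,ta_i):a_i\cdot v=tc_i\}.$$
All the $x(c)$ lie in $X^\circ$. In particular, $X$ is irreducible, and it is a component of the locus defined by the relations.

\emph{There is no dense orbit.} An isomorphism from $x(c)$ to $x(c')$ preserves $E$ and fixes projective frames of $E^*$ and $V/E$. So it has the form $(v,y)\mapsto(sv+By,s'y)$ with $s,s'\in k^*$, and
$$s'c_i'=sc_i+a_i\cdot Ba_i.$$
The vectors $(a_i\cdot Ba_i)_i$ depend only on a quadratic form in three variables, so they form a subspace of $k^8$ of dimension at most $6$. Each orbit thus meets $k^8$ in a set of dimension at most $7$. A dense orbit would meet $k^8$ in a nonempty open set.

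\emph{The cross-ratio field is $k$.} We claim that the value of any lattice polynomial at $x(c)$ is either $U_i(c)$ for a fixed $i$, or a subspace that is independent of $c$ and contains or is contained in $E$. Indeed, $H_i$ and $E+U_i$ are independent of $c$, and the claim follows by induction from these rules.
\begin{itemize}
\item If $i\neq j$, then $U_i+U_j=E+U_i+U_j$ and $U_i\cap U_j=H_i\cap H_j$.
\item If $S\subset E$, then $S\cap U_i=S\cap H_i$. Moreover, $S+U_i$ is $U_i$ if $S\subset H_i$, and is $E+U_i$ otherwise.
\item If $S\supset E$, then $S+U_i=S+(E+U_i)$. Moreover, $S\cap U_i$ is $U_i$ if $S\supset E+U_i$, and is $H_i$ otherwise.
\end{itemize}
So every derived subspace has constant dimension on $X^\circ$. Consequently, each invariant $\varphi$ of a derived spread is regular on $X^\circ$. Since $x(tc)\cong x(c)$ for $t\neq0$, we get $\varphi(x(c))=\varphi(x(0))$ for all $c$. Hence $\cC(X)=k$.
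\end{ex}

Our proofs obtain the complements in Lemma \ref{l:main} from a minimization, and they give no procedure of controlled length for constructing them. The following questions remain.

\begin{pro}
Is the number of spans and intersections needed in Theorem \ref{t:fft} bounded by a polynomial in $m$ and $n$?
\end{pro}

\begin{pro}
For which pairs $(G,V)$ does $\CC(X)^G=\cC(X,V)$ hold for every multiple flag variety $X$ of $G$?
\end{pro}

\end{document}
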